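\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,cite}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\na}{\nabla}
\newcommand{\del}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\md}{\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
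\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}

\title[Blow-up for active liquid crystals]
{Finite-Time Blow-up for the Compressible Active Liquid Crystal System with Active Current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The large-data existence theory for active liquid crystals omits the active current in the equation for the particle concentration. We prove that, with this current, smooth solutions can blow up in finite time in two and three space dimensions, for both compressible and incompressible flows, however small the activity coefficients are. The particles collapse self-similarly onto a plane. The concentration leaves $L^2$ and the velocity becomes unbounded, while the density and the $Q$-tensor stay close to constants. As a consequence, there are smooth data with no global finite-energy weak solution of bounded concentration.
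\end{abstract}

\maketitle

\section{Introduction}

Active nematics are suspensions of elongated particles that align with one another and consume energy, such as microtubules driven by motor proteins. In the hydrodynamic theory of Giomi, Mahadevan, Chakraborty, and Hagan \cite{GMCH} (see also \cite{GBMM}), activity enters twice. The particles exert an \emph{active stress} $\sigma c^2Q$ on the fluid, and they move relative to the fluid with the \emph{active current} $-\alpha c^2\dv Q$. Here $c$ is their concentration and $Q$ is the Landau-de Gennes order parameter. Currents of this kind are the mechanism proposed in \cite{RST} for giant density fluctuations.

We consider the compressible form of this model in dimension $d\in\{2,3\}$:
\begin{equation}\label{sys}
\begin{cases}
\del_tc+u\cdot\na c=\dv\big((D_0\mathrm I+D_1Q)\na c+\alpha c^2\dv Q\big),\\
\del_t\rho+\dv(\rho u)=0,\\
\del_t(\rho u)+\dv(\rho u\otimes u)+\na\rho^\gamma=\mu\Delta u+(\mu+\nu)\na\dv u\\
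\qquad+\dv\big(\mathrm F(Q)\mathrm I-\na Q\odot\na Q+QH-HQ-\lambda|Q|H+\sigma c^2Q\big),\\
\del_tQ+u\cdot\na Q+Q\Omega-\Omega Q-\lambda|Q|\mathbb D=\Gamma H.
\end{cases}
\end{equation}
The unknowns $\rho$ and $u$ are the density and velocity, and $Q$ takes values in the space $S_0^d$ of symmetric traceless matrices. The matrices $\Omega$ and $\mathbb D$ are the antisymmetric and the symmetric traceless parts of $\na u=(\del_ju_i)$. Moreover, $(\na Q\odot\na Q)_{ij}=\del_iQ:\del_jQ$ and
\[
\mathrm F(Q)=\tfrac12|\na Q|^2+\tfrac12|Q|^2+\tfrac{c_*}4|Q|^4,\qquad H=\Delta Q+h_0(Q)+c\,h_1(Q).
\]
The constants satisfy $D_0,\Gamma,\mu,\nu,c_*>0$, $\gamma>1$, and $D_1,\lambda,\alpha,\sigma\in\R$. The maps $h_0,h_1:S^d_0\to S^d_0$ are smooth and otherwise arbitrary. This includes the molecular fields of \cite{GMCH,GBMM} and that of \cite{CMWZ2}, namely
\begin{equation}\label{H}
H=\Delta Q-\tfrac12(c-c_*)Q+b\big(Q^2-\tfrac1d|Q|^2\mathrm I\big)-c_*|Q|^2Q,\qquad b\in\R.
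\end{equation}
The domain $\cO$ is either the periodic box $\T^d$, with $\T=\R/2\mathbb Z$, or the channel $(-1,1)\times\T^{d-1}$. On the walls of the channel we require $u=0$, $\del_1Q=0$, and zero particle flux. Our solutions also satisfy $\del_1c=0$ there.

Chen, Majumdar, Wang, and Zhang constructed global weak solutions for incompressible flows with constant concentration in \cite{CMWZ1}. In \cite{CMWZ2} they treated \eqref{sys}--\eqref{H} in bounded domains of $\R^3$, with $\gamma>\frac32$ and $\alpha=D_1=\lambda=0$. The assumption $\alpha=0$ gives a maximum principle for $c$, on which their estimates rest. Stationary flows were studied in \cite{LMWW}, and dissipative solutions, again without the active current, in \cite{BMN}. For the full incompressible model, strong solutions were obtained by Jiang, Tang, and Wang; see the account in \cite[\S1]{YY}, which points to the lack of \emph{a priori} estimates as the obstacle to global weak solutions. To our knowledge, it has remained open whether large solutions exist globally when $\alpha\neq0$.

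We show that they need not.

\begin{Theorem}\label{main}
There is an absolute constant $K$ with the following property. Assume that
\[
\lambda=0\ \text{ and }\ \alpha\sigma<0,\qquad\text{or}\qquad\lambda\ne0\ \text{ and }\ \alpha\sigma\ne0 .
\]
Let $\bar c>0$, and let $\bar\rho,s>0$ be in one of the following regimes{\rm:}
\begin{enumerate}
\item[(I)] $D_1=0$, $\bar\rho$ is arbitrary, and $s$ is sufficiently large{\rm;}
\item[(II)] $\Gamma\ge KD_0$, $s$ is arbitrary with $|D_1|s\le D_0$, and $\bar\rho$ is sufficiently small.
\end{enumerate}
Let $\bar Q=s(\n\otimes\n-\frac1d\mathrm I)$, with the unit vector $\n$ of Lemma {\rm\ref{state}}. Then, for every $\eta>0$ and $1\le p<\frac32$, there are $T\in(0,\eta)$ and a $C^\infty$ solution of \eqref{sys} on $\overline\cO\times[0,T)$, depending only on $(x_1,t)$ and with $c,\rho>0$, such that{\rm:}
\begin{enumerate}
\item[(i)] $|\rho-\bar\rho|+|Q-\bar Q|<\eta$ on $\cO\times[0,T)$, and the initial data satisfy
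\[
c_0\ge\bar c,\qquad\|c_0-\bar c\|_{L^p}+\|u_0\|_{L^2}+\|\na Q_0\|_{L^2}<\eta .
\]
\item[(ii)] Let $(c^*,u^*,P^*)$ be the self-similar solution of Proposition {\rm\ref{selfsim}}. For $|x_1|\le1$ and $r=(x_1^2+T-t)^{1/2}$,
\[
c=c^*(x_1,t-T)+O(r^{-\frac23+\frac14}),\qquad(u,\del_1Q)=(u^*,P^*)(x_1,t-T)+O(r^{-\frac13+\frac14}).
\]
\item[(iii)] As $t\to T$,
\[
\|c\|_{L^\infty}\asymp(T-t)^{-\frac13},\qquad\|c\|_{L^2}^2\asymp\|u\|_{L^\infty}\asymp\|\na Q\|_{L^\infty}\asymp(T-t)^{-\frac16}.
\]
\end{enumerate}
\end{Theorem}

Regime (I) covers all sizes of the coefficients when the diffusion is isotropic. Regime (II), of slow particle diffusion and small Reynolds number, allows anisotropic diffusion and does not need a large order parameter.

The \emph{incompressible system} is \eqref{sys} with $\rho\equiv\bar\rho$, $\dv u=0$, and $\rho^\gamma$ replaced by an unknown pressure. It is sometimes supplemented with the Beris-Edwards coupling with parameter $\xi$, as in \cite{YY}. With $\hat Q=Q+\frac1d\mathrm I$, this adds $\xi(\mathbb D\hat Q+\hat Q\mathbb D-2(Q:\mathbb D)\hat Q)$ to the right-hand side of the equation for $Q$, and $-\xi(H\hat Q+\hat QH-2(Q:H)\hat Q)$ to the stress.

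\begin{Theorem}\label{incomp}
Let $\lambda\in\R$. The conclusions of Theorem {\rm\ref{main}} hold for the incompressible system in regimes {\rm(I)} and {\rm(II)} if $\xi=0$ and $\alpha\sigma<0$, and in regime {\rm(I)} if $\xi\ne0$ and $\alpha\sigma\ne0$.
\end{Theorem}

The energy used in \cite{CMWZ2} is $E_0+\frac12\|c\|_{L^2}^2$, where
\[
E_0=\int_\cO\Big(\frac12\rho|u|^2+\frac{\rho^\gamma}{\gamma-1}+\mathrm F(Q)\Big)\md x .
\]
It tends to infinity along our solutions, so it admits no \emph{a priori} bound. We can also rule out a continuation as a weak solution. Put $G=\Delta Q-Q-c_*|Q|^2Q$.

\begin{Definition}\label{weak}
Let $\lambda=D_1=0$, and let $H$ be given by \eqref{H}. We call $(c,\rho,u,Q)$ a \emph{finite-energy weak solution with bounded concentration} on $[0,T']$ if:
\begin{enumerate}
\item[(i)] $c\in L^\infty_{t,x}\cap L^2_tH^1_x$, $0\le\rho\in L^\infty_tL^\gamma_x$, $u\in L^2_tH^1_x$, and $Q\in L^\infty_tH^1_x\cap L^2_tH^2_x$, with $u=0$ and $\del_1Q=0$ on the walls.
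\item[(ii)] System \eqref{sys} holds in the weak sense, including the initial conditions and the zero flux conditions for $c$ and $\rho$.
\item[(iii)] For almost every $t$,
\begin{equation}\label{energy}
E_0(t)+\int_0^t\!\!\int_\cO\big(\mu|\na u|^2+(\mu+\nu)|\dv u|^2+\Gamma G:H+\sigma c^2Q:\na u\big)\le E_0(0).
\end{equation}
\end{enumerate}
\end{Definition}

Inequality \eqref{energy} expresses the balance obtained by testing with $u$ and $-G$, from which the estimates of \cite{CMWZ2} are derived.

\begin{Theorem}\label{nonexist}
In the setting of Definition {\rm\ref{weak}}, let $\gamma>\frac32$ and $\alpha\sigma<0$, the other coefficients being arbitrary. For every $T'>0$ there are smooth initial data, with $c_0,\rho_0>0$ and compatible with the boundary conditions, for which no finite-energy weak solution with bounded concentration exists on $[0,T']$.
\end{Theorem}

\begin{Remark}
We do not prove that the blow-up is stable, and we do not exclude generalized solutions with unbounded concentration after time $T$. The case $\lambda=0$, $\alpha\sigma>0$ of \eqref{sys} remains open.
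\end{Remark}

Singularities are known for director models of passive nematics \cite{HLLW,LLWWZ,CHL}, and compressible viscous fluids can implode \cite{MRRS}. The singularity here involves neither a defect nor an unbounded density. A layer of high concentration drives a flow through the active stress, the flow distorts $Q$, and the resulting active current carries more particles into the layer. At small scales this loop behaves like
\[
\del_tc=\del_x(D\del_xc+c^2v),\qquad\del_tv=\Lambda\,\del_x(\del_xv-\chi c^2),
\]
a Keller-Segel system with quadratic sensitivity and quadratic production, which is mass-supercritical already in one dimension. Blow-up for related chemotaxis systems is proved in \cite{CL,W}, using a Lyapunov functional or an elliptic equation for the signal. Neither is available here.

Our main step is the construction of a self-similar profile. We use shooting for $\Lambda=\infty$, in the spirit of the work on the parabolic-elliptic Keller-Segel system (see \cite{BCKSV}), and then a fixed point argument for large complex $\Lambda$. The profile is turned into an exact solution by adjusting finitely many unstable modes. This strategy is taken from \cite{CRS,CZ,LZ}, and the splitting into inner and outer corrections follows the gluing method of \cite{DPW}. Theorem \ref{nonexist} then follows by the relative energy method of \cite{FJN}.

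In \S2 we derive the small-scale limit of planar flows, and in \S3 we construct its self-similar solution. The linearized problem is solved in \S4. Theorems \ref{main} and \ref{incomp} are proved in \S5, and Theorem \ref{nonexist} in \S6. Appendix \ref{app} records the linear parabolic estimates that we use.

\section{Planar Flows and the Limit System}

\subsection{Lagrangian coordinates and scaling}
For $v\in\R^d$, let $\cS(Q)v\in S_0^d$ be the value of $\Omega Q-Q\Omega+\lambda|Q|\mathbb D$ at $\na u=v\otimes\e_1$. The adjoint of this map is
\[
\cS(Q)^*H=-(QH-HQ-\lambda|Q|H)\e_1 .
\]
Put $\cA=\mathrm{diag}(2\mu+\nu,\mu,\dots,\mu)$.

Consider flows depending only on $x_1$ and time. Let $\ve>0$ and $\ell=\ve^{3/2}$. We label the fluid particles by a mass coordinate $X$, so that $\del x_1/\del X=\ell J$ and $\rho=\bar\rho/J$. We write the physical time as $\ell^2(1+t)$ with $t\in[-1,0)$, and the physical values of $(c,u,\del_1Q)$ as $(\ve^{-1}c,\ve^{-1/2}u,\ve^{-1/2}P)$. With $\del^J=J^{-1}\del_X$, system \eqref{sys} becomes
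\begin{equation}\label{U}
\begin{cases}
c_t=\del^J\big((D_0+D_1Q_{11})\del^Jc+\alpha c^2P_{11}\big),\\
\bar\rho u_t=\del_X\big(\cA\del^Ju-\cS(Q)^*\mathcal H+\sigma c^2Q\e_1+(\ve^2\mathcal P-\frac\ve2|P|^2)\e_1\big),\\
P_t=\del^J\Theta-\ve P\,\del^Ju_1,
\end{cases}
\end{equation}
together with
\begin{equation}\label{Y}
J_t=\ve\,\del_Xu_1,\qquad Q_t=\ve\Theta,
\end{equation}
and the constraint $Q_X=\ve JP$. Here
\begin{gather*}
\mathcal H=\del^JP+\ve c\,h_1(Q)+\ve^2h_0(Q),\qquad\Theta=\cS(Q)\del^Ju+\Gamma\mathcal H,\\
\mathcal P=\tfrac12|Q|^2+\tfrac{c_*}4|Q|^4-(\bar\rho/J)^\gamma .
\end{gather*}
Equations \eqref{U}--\eqref{Y} imply $\del_t(Q_X-\ve JP)=0$, so it suffices to impose the constraint at $t=-1$.

With $U=(U_1,U_2,U_3)=(c,u,P)$ and $Y=(J,Q)$, we abbreviate \eqref{U}--\eqref{Y} as
\[
U_t=\mathcal G_\ve(U,Y),\qquad Y_t=\ve\cV_\ve(U,Y).
\]
Throughout, $c$ and $Y$ are even in $X$, and $u$ and $P$ are odd. The equations respect these parities.

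In the incompressible case $u_1=0$ and $J=1$, and the first component of the momentum equation defines the pressure. We drop that component, restrict $\cA$ and $\cS$ to $\e_1^\perp$, project $Q\e_1$ onto $\e_1^\perp$, and include the $\xi$-term in $\cS$. The $\xi$-stress is then contained in $-\cS^*\mathcal H$. With these conventions, everything below applies to both systems.

\subsection{The limit system}
Set $\bar Y=(1,\bar Q)$, $\bar\cS=\cS(\bar Q)$, and $D=D_0+D_1\bar Q_{11}\in(0,2D_0)$. The equation $U_t=\mathcal G_0(U,\bar Y)$ reads
\begin{equation}\label{limit}
U_t=AU_{XX}+\del_XN(U),
\end{equation}
where
\[
AU=\big(Dc,\ \bar\rho^{-1}(\cA u-\bar\cS^*P),\ \bar\cS u+\Gamma P\big),\qquad N(U)=\big(\alpha c^2P_{11},\ \bar\rho^{-1}\sigma c^2\bar Q\e_1,\ 0\big).
\]
For the inner product associated with $c^2+\bar\rho|u|^2+|P|^2$ we have $\langle AU,U\rangle=Dc^2+\cA u\cdot u+\Gamma|P|^2$. Hence the eigenvalues of $A$ have positive real parts. System \eqref{limit} is invariant under
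\begin{equation}\label{scaling}
U_i\mapsto r^{a_i}U_i(rX,r^2t),\qquad(a_1,a_2,a_3)=(\tfrac23,\tfrac13,\tfrac13),\quad r>0.
\end{equation}

\begin{Lemma}\label{state}
Under the assumptions of Theorem {\rm\ref{main}} or {\rm\ref{incomp}}, one can choose $\n$ and $\zeta\in\{\e_1,\e_2\}$ such that
\[
\cA\zeta=\bar\mu\zeta,\qquad\bar\cS^*\bar\cS\zeta=\kappa\zeta,\qquad\bar Q\e_1=q\zeta+q'\e_1,
\]
where either $q'=0$ or $\bar\cS\e_1=0$. Moreover, $\kappa\to\infty$ as $s\to\infty$, and
\begin{equation}\label{chi}
\chi:=\frac{\alpha\sigma q\,(\bar\cS\zeta)_{11}}{\bar\mu\Gamma+\kappa}>0 .
\end{equation}
\end{Lemma}

\begin{proof}
In the compressible case with $\lambda\ne0$, take $\zeta=\e_1$ and $q'=0$. Choose $\n\in\{\e_1,\e_2\}$ so that $q=\bar Q_{11}$ has the sign of $\alpha\sigma\lambda$. The matrix $\bar\cS\e_1=\lambda|\bar Q|(\e_1\otimes\e_1-\frac1d\mathrm I)$ is diagonal, while $\bar\cS\e_j$ has zero diagonal for $j\ge2$. Thus $\e_1$ is an eigenvector of $\bar\cS^*\bar\cS$, and \eqref{chi} holds.

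In the other cases, take $\zeta=\e_2$ and $\n=\cos\vartheta\,\e_1+\sin\vartheta\,\e_2$ with $0<\vartheta<\frac\pi2$. Then $q=s\sin\vartheta\cos\vartheta$. Either $\bar\cS\e_1=0$ or the direction $\e_1$ has been removed. If $d=3$, the only nonzero entries of $\bar\cS\e_3$ are those with indices $\{1,3\}$ or $\{2,3\}$, and these entries of $\bar\cS\e_2$ vanish. Thus $\e_2$ is an eigenvector of $\bar\cS^*\bar\cS$. A direct computation gives
\[
(\bar\cS\e_2)_{11}=-q\Big(1+\xi\big(2s(\cos^2\vartheta-\tfrac1d)+\tfrac2d-1\big)\Big),
\]
where $\xi=0$ in the compressible case. If $\xi=0$, then \eqref{chi} follows from $\alpha\sigma<0$. If $\xi\ne0$, choose $\vartheta$ with $\alpha\sigma\xi(\cos^2\vartheta-\frac1d)<0$; then \eqref{chi} holds for large $s$.

In all cases, $\kappa=|\bar\cS\zeta|^2\ge(\bar\cS\zeta)_{11}^2\to\infty$ as $s\to\infty$.
\end{proof}

For $u=w\zeta+w'\e_1$ and $P=\pi\,\bar\cS\zeta$, with $w'=0$ if $q'=0$, system \eqref{limit} is satisfied provided that
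\begin{equation}\label{reduced}
\begin{aligned}
&c_t=Dc_{XX}+\alpha(\bar\cS\zeta)_{11}(c^2\pi)_X,&&\pi_t=(w+\Gamma\pi)_{XX},\\
&\bar\rho w_t=(\bar\mu w-\kappa\pi)_{XX}+\sigma q(c^2)_X,\quad&&\bar\rho w'_t=(2\mu+\nu)w'_{XX}+\sigma q'(c^2)_X .
\end{aligned}
\end{equation}
The diffusivities of the pair $(w,\pi)$ are the roots $\Lambda_1,\Lambda_2$ of
\begin{equation}\label{roots}
(\bar\rho\Lambda-\bar\mu)(\Lambda-\Gamma)+\kappa=0 .
\end{equation}
They are real or complex conjugate, with sum $\Gamma+\bar\mu/\bar\rho$ and product $(\bar\mu\Gamma+\kappa)/\bar\rho$. Let $K_0$ be the absolute constant of Proposition \ref{profile} below, and put $K=2K_0$. In both regimes,
\begin{equation}\label{fast}
\operatorname{Re}\Lambda_j>0,\qquad|\Lambda_j|\ge K_0D,\qquad|\Lambda_j|\le2|\Lambda_2-\Lambda_1|\qquad(j=1,2).
\end{equation}
Indeed, as $s\to\infty$ in (I), the roots have a fixed real part, and their imaginary parts tend to $\pm\infty$. As $\bar\rho\to0$ in (II), one root tends to $\Gamma+\kappa/\bar\mu>K_0D$ and the other to $+\infty$.

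\section{The Self-Similar Profile}

For an even function $f$, put
\[
M(y)=\int_0^yf,\qquad\Phi(y)=\int_0^yf^2 .
\]
The equation for a profile $f>0$ in an odd drift $V$ is
\begin{equation}\label{f}
f'+f^2V=\frac y2f-\frac16M .
\end{equation}
For $y>0$ let $k=yf/M$ and $n=MV/y^2$. Then \eqref{f} is equivalent to $f'=Mp(k,n)$, and also to
\begin{equation}\label{k}
yk'=k(1-k)+y^2p(k,n),
\end{equation}
where
\begin{equation}\label{p}
p(k,n)=\frac k2-\frac16-nk^2=-\frac38\Big(k-\frac23\Big)^2+\Big(\frac38-n\Big)k^2 .
\end{equation}
We look for a solution with $k\to\frac13$, which corresponds to the decay rate $y^{-2/3}$ of $f$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{CS}
M^2\le y\Phi,\qquad\text{hence}\qquad yf^2\le k^2\Phi .
\end{equation}

\subsection{Shooting for the instantaneous drift}

\begin{Lemma}\label{shoot}
Let $n_0>0$. For every sufficiently large $y_0$ there are $0<\beta_1<\beta_2$ with the following property. For $\beta\in[\beta_1,\beta_2]$, the solution of \eqref{f} with $V=\Phi$ and $f(0)=\beta$ is positive on $[0,y_0]$, and
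\[
M(y_0)\Phi(y_0)\le n_0y_0^2,\qquad\Var_{[0,y_0]}(yf^2)\le6\Phi(y_0).
\]
Moreover, $k(y_0)=\frac12$ for $\beta=\beta_1$, and $k(y_0)=\frac16$ for $\beta=\beta_2$.
\end{Lemma}

\begin{proof}
The triple $(f,M,\Phi)$ solves a polynomial system of ordinary differential equations, so it depends smoothly on $\beta$. We take $\beta^3>\frac13$. Near $y=0$,
\begin{equation}\label{taylor}
k=1-\tfrac13(\beta^3-\tfrac13)y^2+O(y^4),\qquad n=\beta^3+O(y^2).
\end{equation}
We follow the orbit $(k,n)$ as long as $0<k<1$. There $0<f\le\beta$, because $M/y$ decreases. Also, \eqref{CS} gives
\begin{equation}\label{n}
\frac{yn'}n=k+\frac{yf^2}\Phi-2\le k+k^2-2<0 .
\end{equation}

\smallskip
1. Let $\cU=\{\frac23<k<1,\ n<\frac38\}$. By \eqref{k}, \eqref{p}, and \eqref{n}, an orbit can leave $\cU$ only through $k=1$. Conversely, an orbit that reaches $k=1$ has $p(1,n)=\frac13-n\ge0$ there, so it was in $\cU$ just before. Fix $\beta_-$ with $\frac13<\beta_-^3<\frac38$. Its orbit starts in $\cU$.

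\smallskip
2. We claim that for some large $\beta_+$ the orbit reaches $k=0$. Write $f(y)=\beta\tilde f(\tau)$ with $\tau=\beta^{3/2}y$. As $\beta\to\infty$, the rescaled solution converges locally uniformly to the solution of $\tilde f'=-\tilde f^2\tilde\Phi$, $\tilde f(0)=1$. This solution satisfies $(1/\tilde f)'=\tilde\Phi$ and $\frac12\tilde\Phi^2=1-\tilde f$. Hence, as $\tau\to\infty$,
\[
\tilde\Phi\to\sqrt2,\qquad\tau\tilde f\to1/\sqrt2,\qquad\tilde M\to\infty .
\]
The quantities $k$ and $M\Phi$ are unchanged by the rescaling. For a large fixed $\tau_0$ and all large $\beta$, we therefore have $k<\frac14$ and $M\Phi>3$ at $\tau=\tau_0$. On $(0,\tau_0]$ we have $n=\beta^3\tilde M\tilde\Phi/\tau^2>\frac38$, so $k<1$ there.

Beyond $\tau_0$ the value $k=\frac14$ cannot be reached, since \eqref{k} would give $yk'<\frac1{16}(3-M\Phi)<0$. Thus $yk'\le\frac14-\frac1{24}y^2$, and $k$ reaches zero. We take $y_0$ beyond this zero.

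\smallskip
3. Let $\beta\in[\beta_-,\beta_+]$, and suppose that the orbit exists on $(0,y_0]$ and avoids $\cU$. Whenever $k\ge\frac34$ we have $n\ge\frac38$, and so $yk'\le\frac14-\frac1{384}y^2$. This is at most $-1$ for $y\ge22$. Hence $k\le\frac34$ for $y\ge30$, and \eqref{n} gives
\[
n(y_0)\le\beta_+^3(30/y_0)^{11/16}.
\]
For large $y_0$ this is less than $\min\{n_0,\frac38\}$. In particular, $k(y_0)\le\frac23$.

At a zero of $f'$ in $(0,y_0]$ we have $p=0$. Since the orbit avoids $\cU$, \eqref{p} gives $k\le\frac23$. By \eqref{CS},
\[
f^3\le nk^3=k\big(\tfrac k2-\tfrac16\big)\le\tfrac19 .
\]
Differentiating \eqref{f}, we find $f''=\frac13f-f^4>0$ at this point. So $f$ has at most one critical point in $(0,y_0]$. On an interval where $f$ is monotone, integration by parts and \eqref{CS} give $\Var(yf^2)\le3\Phi(y_0)$. This proves the bound on the variation.

\smallskip
4. Define $h$ on $[\beta_-,\beta_+]$ as follows. Put $h=\frac23$ if the orbit enters $\cU$ at some $y\le y_0$, put $h=0$ if $k$ reaches zero at some $y\le y_0$, and put $h=k(y_0)$ otherwise.

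The function $h$ is continuous. Indeed, the first alternative is an open condition. Near a parameter of the third kind, the orbits exist on $(0,y_0]$ by \eqref{taylor} and continuous dependence, and $h=\min\{k(y_0),\frac23\}$ by Steps 1 and 3. At a parameter of the second kind, $f$ vanishes with $f'=-M/6<0$. Nearby orbits then reach $k=0$ at a nearby point, so they avoid $\cU$, and $h$ is zero or small.

Since $h(\beta_-)=\frac23$ and $h(\beta_+)=0$, there is an interval $[\beta_1,\beta_2]$ on which $\frac16\le h\le\frac12$, with $h(\beta_1)=\frac12$ and $h(\beta_2)=\frac16$. Step 3 applies on this interval.
\end{proof}

\subsection{The retarded drift}
Let $\Psi=\frac16\Phi+\frac y2f^2$, and assume that this odd function has bounded variation on $\R$. For $\operatorname{Re}\Lambda>0$, define
\[
e_\Lambda(y)=-\int_0^\infty e^{-\tau/6}\big(e^{\Lambda(1-e^{-\tau})\del^2}\Psi\big)(e^{-\tau/2}y)\,\md\tau,\qquad V_\Lambda=\Phi+e_\Lambda .
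\]

\begin{Lemma}\label{drift}
The function $e_\Lambda$ is odd and satisfies, with an absolute constant $C$,
\[
\|e_\Lambda\|_{L^\infty}+|\Lambda|^{1/2}\|e_\Lambda'\|_{L^\infty}\le C\Var\Psi .
\]
Moreover,
\begin{equation}\label{V}
\Lambda V_\Lambda''-\frac y2V_\Lambda'-\frac16V_\Lambda=\Lambda(f^2)' .
\end{equation}
\end{Lemma}

\begin{proof}
For $\operatorname{Re}z>0$,
\[
e^{z\del^2}\Psi(y)=\frac12\int_\R\operatorname{erf}\Big(\frac{y-y'}{2\sqrt z}\Big)\,\md\Psi(y').
\]
The function $\operatorname{erf}$ is bounded on $\{w:\operatorname{Re}w^2\ge0\}$. Hence $|e^{z\del^2}\Psi|\le C\Var\Psi$, and differentiation gives $|\del e^{z\del^2}\Psi|\le|z|^{-1/2}\Var\Psi$. Integration in $\tau$ yields the bounds.

The function $(e^{\Lambda(1-e^{-\tau})\del^2}\Psi)(e^{-\tau/2}y)$ solves $\del_\tau g=\Lambda g''-\frac y2g'$ with initial value $\Psi$. Thus $\Lambda e_\Lambda''-\frac y2e_\Lambda'-\frac16e_\Lambda=\Psi$, which is \eqref{V}.
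\end{proof}

\begin{Proposition}\label{profile}
There is an absolute constant $K_0$ with the following property. Let $\Lambda_1,\Lambda_2$ be real or complex conjugate and satisfy \eqref{fast}. Then there is an even $C^1$ function $f>0$, with $\Var\Psi<\infty$, that solves \eqref{f} with
\begin{equation}\label{Vdef}
V=\frac{\Lambda_2V_{\Lambda_1/D}-\Lambda_1V_{\Lambda_2/D}}{\Lambda_2-\Lambda_1}.
\end{equation}
Moreover, $y^{2/3}f(y)$ has a finite positive limit as $y\to\infty$.
\end{Proposition}

\begin{proof}
In this proof $C$ denotes absolute constants that do not depend on $n_0$, $y_0$, $\eta_0$, or $K_0$. These four numbers will be chosen in that order.

\smallskip
1. Let $y_0\ge n_0^{-1/2}$ and $\beta_1,\beta_2$ be as in Lemma \ref{shoot}. Let $\mathcal K$ be the set of triples $(\beta,e,\hat k)$ such that $\beta\in[\beta_1,\beta_2]$ and
\begin{gather*}
e:[0,y_0]\to\R,\qquad e(0)=0,\quad|e'|\le\eta_0;\\
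\hat k:[y_0,\infty)\to[\tfrac14,\tfrac5{12}],\qquad|y\hat k'|\le1 .
\end{gather*}
The functions are Lipschitz. The set $\mathcal K$ is convex, and it is compact for locally uniform convergence.

Given a triple, define $f$ on $[0,y_0]$ by solving \eqref{f} with drift $\Phi+e$ and $f(0)=\beta$. Write $M_0=M(y_0)$, $\Phi_0=\Phi(y_0)$, and $k_0=y_0f(y_0)/M_0$. As $\eta_0\to0$, this solution converges in $C^1$, uniformly on $\mathcal K$, to that of Lemma \ref{shoot}. For small $\eta_0$, therefore, $f>0$ and
\begin{gather}
M_0\Phi_0\le2n_0y_0^2,\qquad\Var_{[0,y_0]}(yf^2)\le7\Phi_0,\label{inner}\\
k_0>\tfrac5{12}\ \text{ if }\beta=\beta_1,\qquad k_0<\tfrac14\ \text{ if }\beta=\beta_2 .\label{ends}
\end{gather}
For $y>y_0$ put
\[
M=M_0\exp\int_{y_0}^y\frac{\hat k(y')}{y'}\,\md y',\qquad f=M'=\frac{\hat kM}y .
\]
Extend $f$ evenly. It may jump at $\pm y_0$.

\smallskip
2. For $y>y_0$ we have $M\le M_0(y/y_0)^{5/12}$. Since $M_0^2\le y_0\Phi_0$, it follows that
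\[
yf^2\le\Phi_0(y/y_0)^{-1/6},\qquad y|(yf^2)'|\le C\Phi_0(y/y_0)^{-1/6}.
\]
Together with \eqref{inner}, this gives $|\Phi|\le7\Phi_0$ and $\Var\Psi\le C\Phi_0$.

Define $V$ by \eqref{Vdef}. It is real and odd. By Lemma \ref{drift} and \eqref{fast}, the function $\tilde e=V-\Phi$ satisfies $|\tilde e|\le C\Phi_0$ and $|\tilde e'|\le CK_0^{-1/2}\Phi_0$. Since $\Phi_0$ is bounded on $\mathcal K$, we can choose $K_0$ so that
\[
|\tilde e'|\le\min\{\eta_0,\Phi_0/y_0\}.
\]
For $y>y_0$ we now have $|V|\le C\Phi_0$, $|V'|\le2\Phi_0/y_0$, and $M/y\le M_0/y_0$. The function $n=MV/y^2$ satisfies $yn'=(\hat k-2)n+MV'/y$. By \eqref{inner}, $|n|+|yn'|\le Cn_0$. Consequently
\[
g:=2\hat k(1-\hat k)y^{-2}-2n\hat k^2
\]
satisfies $|g|+|yg'|\le Cn_0$. We fix $n_0$ so that this bound is at most $\frac1{12}$, and set
\[
\tilde k(y)=\frac13-\int_0^\infty e^{-\tau}g\big(\sqrt{y^2+4\tau}\big)\,\md\tau,\qquad y\ge y_0 .
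\]
Then $\frac14\le\tilde k\le\frac5{12}$, $|y\tilde k'|\le1$, and
\begin{equation}\label{ktilde}
\tilde k'=\frac y2\Big(\tilde k-\frac13+g\Big).
\end{equation}

\smallskip
3. Let $\tilde\beta$ be the point of $[\beta_1,\beta_2]$ nearest to $\beta+k_0-\hat k(y_0)$. The map
\[
(\beta,e,\hat k)\mapsto(\tilde\beta,\tilde e|_{[0,y_0]},\tilde k)
\]
sends $\mathcal K$ into itself. Along a convergent sequence in $\mathcal K$, the functions $\Psi$ converge pointwise and boundedly, so the map is continuous by dominated convergence. By the Schauder-Tychonoff theorem it has a fixed point.

At this point \eqref{ends} excludes $\beta\in\{\beta_1,\beta_2\}$. Hence $k_0=\hat k(y_0)$, and $f$ is continuous. Equation \eqref{f} holds on $[0,y_0]$ because $e=\tilde e$. It holds for $y>y_0$ because \eqref{ktilde} is then \eqref{k}. Finally, $g=O(y^{-19/12})$, so $\hat k-\frac13=O(y^{-19/12})$. Therefore $y^{-1/3}M$ and $y^{2/3}f$ have finite positive limits.
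\end{proof}

\subsection{The self-similar solution}
For $z=(X,t)$ we write $|z|=(X^2+|t|)^{1/2}$.

\begin{Proposition}\label{selfsim}
System \eqref{limit} has a smooth solution $U^*=(c^*,u^*,P^*)$ on $\R\times(-\infty,0)$ that has the prescribed parities and is invariant under \eqref{scaling}. It satisfies $c^*\asymp|z|^{-2/3}$, $u^*\not\equiv0$, $P^*\not\equiv0$, and
\begin{equation}\label{decay}
|\del_X^j\del_t^lU_i^*|\le C_{jl}|z|^{-a_i-j-2l}\qquad\text{for all }j,l\ge0 .
\end{equation}
\end{Proposition}

\begin{proof}
Let $y=X/\sqrt{D|t|}$. With $f$ from Proposition \ref{profile} and $\operatorname{Re}\Lambda>0$, set
\[
c^*=\chi^{-1/3}|t|^{-1/3}f(y),\qquad v_\Lambda=\Lambda^{-1}\chi^{-2/3}\sqrt D\,|t|^{-1/6}V_{\Lambda/D}(y).
\]
Then $c^*\asymp|z|^{-2/3}$, and \eqref{V} becomes
\[
\del_tv_\Lambda=\Lambda\del_X^2v_\Lambda-\del_X(c^*)^2 .
\]
Since $\|v_\Lambda(t)\|_{L^\infty}\to0$ as $t\to-\infty$, Duhamel's formula holds from $t=-\infty$. Estimate \eqref{conv} with exponents $2$ and $\frac43$ gives $|v_\Lambda|\le C|z|^{-1/3}$.

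With $m=\sigma q/(\bar\rho(\Lambda_2-\Lambda_1))$, define the real functions
\begin{gather*}
\pi=m(v_{\Lambda_1}-v_{\Lambda_2}),\qquad w=m\big((\Lambda_1-\Gamma)v_{\Lambda_1}-(\Lambda_2-\Gamma)v_{\Lambda_2}\big),\\
w'=-\bar\rho^{-1}\sigma q'\,v_{(2\mu+\nu)/\bar\rho}.
\end{gather*}
By \eqref{roots}, they solve the last three equations of \eqref{reduced}. Since $\bar\rho\Lambda_1\Lambda_2=\bar\mu\Gamma+\kappa$, formulas \eqref{chi} and \eqref{Vdef} give
\[
\alpha(\bar\cS\zeta)_{11}\pi=\chi^{1/3}\sqrt D\,|t|^{-1/6}V(y).
\]
The first equation of \eqref{reduced} thus becomes $f''+(f^2V)'=\frac y2f'+\frac13f$, which is the derivative of \eqref{f}.

We have obtained a self-similar solution with $|U_i^*|\le C|z|^{-a_i}$. After rescaling by \eqref{scaling}, it is uniformly bounded on the backward parabolic cylinder of radius $|z|/2$ at any point $z$. Interior regularity for the semilinear system \eqref{limit} gives \eqref{decay}.

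Finally, if one of $w$ and $\pi$ vanished identically, then so would the other, by the second equation of \eqref{reduced} and the decay. The third equation would then give $\del_Xc^*=0$, which is false.
\end{proof}

\section{The Linearized Problem}\label{linear}

We work on $\R\times[-1,0)$, either with $2L$-periodic functions, $L\ge4$, or without periodicity ($L=\infty$). Put $\omega(z)=\min\{1,|z|\}$ for $|X|\le L$, extended periodically. For $m\in\R$, let
\[
\|g\|_m=\sup_z\omega(z)^m|g(z)|+\sup_{0<|z-z'|\le\omega(z)/2}\omega(z)^{m+\frac12}\frac{|g(z)-g(z')|}{|z-z'|^{1/2}},
\]
and
\[
\|g\|_{2,m}=\|g\|_m+\|g_X\|_{m+1}+\|g_{XX}\|_{m+2}+\|g_t\|_{m+2}.
\]
Then
\begin{equation}\label{product}
\|g\tilde g\|_{m+\tilde m}\le C\|g\|_m\|\tilde g\|_{\tilde m},\qquad\|g\|_{m'}\le\|g\|_m\quad\text{for }m\le m'.
\end{equation}
For a number $\delta\in(\frac14,\frac13)$ fixed in Lemma \ref{line}, define
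\[
\|W\|_\cX=\sum_i\|W_i\|_{2,a_i-\delta},\qquad\|F\|_\cY=\sum_i\|F_i\|_{a_i+2-\delta}.
\]
Functions in $\cX$ and $\cY$ have the parities of $U$. Constants in \S4 and \S5 are independent of $L$ and of the parameters $R$ and $\ve$, unless indicated otherwise.

Let $B=N'(U^*)$. By \eqref{decay},
\begin{equation}\label{B}
|\del_X^j\del_t^lB_{ik}|\le C_{jl}|z|^{-1-a_i+a_k-j-2l}.
\end{equation}
In particular, $B$ and its derivatives are $O(|X|^{-2/3})$ for $|X|\ge1$.

Suppose that $W_t=AW_{XX}+\del_X(BW)+F$ with $L=\infty$, or that $W_t=AW_{XX}+F$ with any $L$. We rescale backward cylinders of radius comparable to $\omega$ by \eqref{scaling} and apply Lemma \ref{schauder}. This gives
\begin{equation}\label{wschauder}
\|W\|_\cX\le C\Big(\sum_i\sup\omega^{a_i-\delta}|W_i|+\|F\|_\cY+\|W(\cdot,-1)\|_{C^3}\Big).
\end{equation}

\subsection{The problem on the line}

\begin{Lemma}\label{line}
Let $L=\infty$. There are $\delta\in(\frac14,\frac13)$, a finite-dimensional space $\mathbb E\subset C_b^\infty(\R)$, and a bounded linear map $\cY\ni F\mapsto Z\in\cX$ such that
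\begin{equation}\label{Z}
Z_t=AZ_{XX}+\del_X(BZ)+F,\qquad Z(\cdot,-1)\in\mathbb E .
\end{equation}
\end{Lemma}

\begin{proof}
1. Let $C_b$ be the space of bounded continuous functions on $\R$ with the parities of $U$. Given $Z^0\in C_b$, solve the equation in \eqref{Z} on $[-1,-\frac14]$ with $F=0$ and initial value $Z^0$, and put
\[
(SZ^0)_i(X)=2^{-a_i}Z_i(X/2,-1/4).
\]
Let $S_0$ be the same operator with $B$ replaced by zero. Since $e^{tA\del^2}$ is uniformly bounded on $C_b$, we have $\|S_0^j\|\le C2^{-j/3}$.

By Duhamel's formula, \eqref{gauss}, and \eqref{B}, the operator $S-S_0$ maps the unit ball to a set that is bounded in $C^{1/2}$ and vanishes uniformly at infinity. So $S-S_0$ is compact. Therefore the spectrum of $S$ outside the closed disc of radius $2^{-1/3}$ consists of isolated eigenvalues of finite algebraic multiplicity.

Choose $\delta\in(\frac14,\frac13)$ so that the circle of radius $2^{-\delta}$ misses the spectrum. Let $\Pi$ be the spectral projection for the exterior of this circle, and let $\mathbb E$ be its range. Then $\mathbb E$ is finite-dimensional, and $\mathbb E=S\mathbb E\subset C_b^\infty$ by parabolic smoothing. For some $\theta<1$,
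\begin{equation}\label{dich}
\|S^j(1-\Pi)\|\le C(\theta2^{-\delta})^j,\qquad\|(S|_{\mathbb E})^{-j}\Pi\|\le C(\theta2^\delta)^j\qquad(j\ge0).
\end{equation}

\smallskip
2. Let $\|F\|_\cY\le1$. For a solution of the equation in \eqref{Z}, put
\[
Z^j_i(X)=2^{-ja_i}Z_i(2^{-j}X,-4^{-j}).
\]
By the self-similarity of $B$, we have $Z^{j+1}=SZ^j+F^j$, where $F^j$ depends linearly on $F$. Since $\omega\ge|t|^{1/2}$, we have $\|F^j\|_{C_b}\le C2^{-j\delta}$. Choose
\[
Z^0=-\sum_{l\ge0}(S|_{\mathbb E})^{-l-1}\Pi F^l\in\mathbb E .
\]
Then
\[
Z^j=\sum_{l<j}S^{j-1-l}(1-\Pi)F^l-\sum_{l\ge j}(S|_{\mathbb E})^{j-1-l}\Pi F^l,
\]
and \eqref{dich} gives $\|Z^j\|_{C_b}\le C2^{-j\delta}$. Solving over each interval $[-4^{-j},-4^{-j-1}]$, we obtain
\[
|Z_i(X,t)|\le C|t|^{-(a_i-\delta)/2}.
\]

\smallskip
3. Put $m=a_i-\delta\in(0,1)$. By Step 2, \eqref{B}, and $\omega\ge|t|^{1/2}$,
\[
|(BZ)_i|\le C\omega^{-1-m}\sum_k\big(\omega|t|^{-1/2}\big)^{a_k-\delta}\le C\omega^{-\frac13-m}|t|^{-\frac13}.
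\]
We insert this in Duhamel's formula for $\del_t-A\del_X^2$. The matrix $A$ couples only components with the same $a_i$, and $|t'|\ge t-t'$ for $t'<t<0$. Hence \eqref{duhamel} gives $|Z_i|\le C\omega^{-m}$. All norms on $\mathbb E$ are equivalent, so \eqref{wschauder} completes the proof.
\end{proof}

\subsection{The periodic problem}
Fix an even $\varphi\in C_c^\infty(-2,2)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-1,1]$. Put
\[
\varphi_R(X)=\varphi(X/R),\qquad U^R=\varphi_RU^*,\qquad B^R=N'(U^R).
\]
For $L\ge4R$, we identify functions supported in $[-2R,2R]$ with their $2L$-periodic extensions.

\begin{Proposition}\label{periodic}
For all large $R$ and all $L\ge4R$, there is a linear map $\mathcal R:\cY\to\cX$ with $\|\mathcal R\|\le C$ such that $W=\mathcal RF$ solves
\[
W_t=AW_{XX}+\del_X(B^RW)+F,\qquad W(\cdot,-1)=\varphi_RZ^0,
\]
where $Z^0\in\mathbb E$ and $\|Z^0\|_{C_b}\le C\|F\|_\cY$.
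\end{Proposition}

\begin{proof}
Let $W^o$ be the periodic solution of $W^o_t=AW^o_{XX}+F$ with zero initial value. By \eqref{duhamel} and \eqref{wschauder}, $\|W^o\|_\cX\le C\|F\|_\cY$. Regard $\del_X(B^RW^o)$ as a compactly supported function on the line, and let $Z$ be given by Lemma \ref{line} with this forcing. Then $W=W^o+\varphi_RZ$ solves the required equation up to the error
\[
(\varphi_R-1)\del_X(B^RW^o)+\varphi_R\del_X(BZ)-\del_X(\varphi_RB^RZ)-A(2\varphi_R'Z_X+\varphi_R''Z).
\]
This expression is supported in $R\le|X|\le2R$. By \eqref{B} and the same bound for $B^R$, its norm in $\cY$ is at most $CR^{-2/3}\|F\|_\cY$. For large $R$, a Neumann series removes the error.
\end{proof}

\section{Construction of the Blow-up Solutions}

We now prove Theorems \ref{main} and \ref{incomp}. We first choose $R$ large, then $\ve$ small depending on $R$, and we set $L=1/\ell=\ve^{-3/2}$.

\subsection{The fixed point argument}
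For even periodic functions put $\|y\|_\cZ=\|y\|_{-2/3}+\|y_X\|_{1/3}$. Consider the complete metric space
\[
\mathcal B=\big\{(F,y):\|F\|_\cY\le R^{-2},\ \|y\|_\cZ\le\ve^{1/2}\big\},
\]
with the distance given by the norm $\|F\|_\cY+\ve^{-1/2}\|y\|_\cZ$. To $(F,y)\in\mathcal B$ we associate
\[
W=\mathcal RF,\qquad U=U^R+(\ve\bar c,0,0)+W,\qquad Y=\bar Y+y .
\]
By \eqref{decay}, $\|U_i\|_{2,a_i}\le C$. Since $\bar Q\ne0$, all coefficients in \eqref{U}--\eqref{Y} are smooth functions of $Y$ near $\bar Y$.

\smallskip
1. \emph{The equation for $U$.} System \eqref{U} is equivalent to $F=\tilde F:=F^{(1)}+F^{(2)}+F^{(3)}$, where
\begin{align*}
F^{(1)}&=AU^R_{XX}+\del_XN(U^R)-U^R_t,\\
F^{(2)}&=\del_X\big(N(U)-N(U^R)-B^RW\big),\\
F^{(3)}&=\mathcal G_\ve(U,Y)-\mathcal G_0(U,\bar Y).
\end{align*}
The first term is supported in $R\le|X|\le2R$, and \eqref{decay} gives $\|F^{(1)}\|_\cY\le CR^{-7/3}$.

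The map $N$ is a polynomial that is homogeneous for \eqref{scaling}. Every term of $F^{(2)}$ contains a factor $\ve\bar c$ or two factors from $W$. By \eqref{product}, $\|F^{(2)}\|_\cY\le C(R^{-4}+\ve)$, and the Lipschitz constant of $F^{(2)}$ with respect to $F$ is at most $C(R^{-2}+\ve)$.

The terms of $F^{(3)}$ are of two kinds. A term of the first kind arises from a term of \eqref{limit} when a coefficient $g(Y)$ is replaced by $g(Y)-g(\bar Y)$, or when a derivative falls on $g(Y)$. We have $\|g(Y)-g(\bar Y)\|_\cZ\le C\|y\|_\cZ$. Hence such a term in the $i$-th equation is bounded by $C\|y\|_\cZ$ in the norm $\|\cdot\|_{a_i+2-2/3}$.

The terms of the second kind contain $\ve$ explicitly and occur only for $i=2,3$. Up to smooth coefficients depending on $Y$, they are
\[
\ve\,\del_X\big(c\,g(Y)\big),\qquad\ve\,\del_X|P|^2,\qquad\ve P\,\del_Xu_1,\qquad\ve^2\del_Xg(Y).
\]
Each is bounded by $C\ve$ in $\|\cdot\|_{5/3}$, and $\frac53=a_i+2-\frac23$.

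Since $\delta<\frac23$, we obtain $\|F^{(3)}\|_\cY\le C\ve^{1/2}$. The same product estimates show that $F^{(3)}$ has Lipschitz constant $C\ve^{1/2}$ with respect to $F$, and $C$ with respect to $y$. Altogether, for the metric of $\mathcal B$,
\begin{equation}\label{Fest}
\|\tilde F\|_\cY\le C(R^{-7/3}+\ve^{1/2}),\qquad\operatorname{Lip}(\tilde F)\le C(R^{-2}+\ve^{1/2}).
\end{equation}

\smallskip
2. \emph{The equation for $Y$.} The profile was built for the coefficients at $\bar Y$. We must therefore choose the initial value of $Y$ so that $Y$ tends to $\bar Y$ at the singular point. Write $\cV=\cV_\ve(U,Y)$. By \eqref{product},
\begin{equation}\label{Vest}
\|\cV\|_{4/3}+\|\cV_X\|_{7/3}\le C .
\end{equation}
In particular, $(J^\sharp,Q^\sharp)=\ve\int_{-1}^0\cV(0,t)\,\md t$ is well defined and is $O(\ve)$. Fix an even $\psi\in C_c^\infty(-1,1)$ with $\psi(0)=1$ and $\int\psi=0$. Put
\begin{gather*}
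J^0=1-J^\sharp\psi,\qquad Q^0(X)=\bar Q-Q^\sharp+\ve\int_0^XJ^0(X')P(X',-1)\,\md X',\\
\tilde y(X,t)=(J^0,Q^0)(X)-\bar Y+\ve\int_{-1}^t\cV(X,t')\,\md t' .
\end{gather*}
On $[-L,L]$, the function $P(\cdot,-1)$ is odd and supported in $[-2R,2R]$. So $Q^0$ is even and periodic, and $|Q^0-\bar Q|\le C\ve R$.

For $m>2$ we have $\int_{-1}^t\omega(X,t')^{-m}\md t'\le C\omega(X,t)^{2-m}$. We use this with \eqref{Vest}, for $m=\frac73$ and $m=\frac73+\frac12$. It gives $|\tilde y_X|\le C\ve\omega^{-1/3}$ and the corresponding H\"older bound in $X$. The H\"older bound in $t$ follows from $|\tilde y_{Xt}|\le C\ve\omega^{-7/3}$. Thus $\|\tilde y_X\|_{1/3}\le C\ve$.

By construction,
\[
\tilde y(0,t)=-\ve\int_t^0\cV(0,t')\,\md t'=O(\ve|t|^{1/3}).
\]
Integrating $\tilde y_X$, we get $|\tilde y|\le C\ve\omega^{2/3}$ for $|X|\le1$. For $1\le|X|\le L$, the definition gives $|\tilde y|\le C\ve R$. The H\"older seminorm of $\tilde y$ is controlled by the bound on $\tilde y_X$ and by $|\tilde y_t|\le C\ve\omega^{-4/3}$. Both $\cV$, in the norm of \eqref{Vest}, and $P(\cdot,-1)$ depend on $(F,y)$ in a Lipschitz way. The same argument thus applies to differences, and
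\begin{equation}\label{yest}
\|\tilde y\|_\cZ\le C\ve R,\qquad\operatorname{Lip}(\tilde y)\le C\ve R .
\end{equation}

\smallskip
3. By \eqref{Fest} and \eqref{yest}, for large $R$ and then small $\ve$, the map $(F,y)\mapsto(\tilde F,\tilde y)$ is a contraction of $\mathcal B$. Its fixed point gives a classical solution of \eqref{U}--\eqref{Y} on $\R\times[-1,0)$. The constraint $Q_X=\ve JP$ holds at $t=-1$ by the definition of $Q^0$, and hence for all $t$.

\subsection{Smoothness and positivity}
The initial values of $U$ and $Y$ are smooth, because $\mathbb E\subset C_b^\infty$. Fix $t_1<0$. On $[-1,t_1]$ the system has the form
\[
U_t=A(Y)U_{XX}+g_1(U,U_X,Y,Y_X),\qquad Y_t=g_2(U,U_X,Y),
\]
with $g_1,g_2$ smooth and $A(Y)$ close to $A$. We know that $U\in C^{5/2,5/4}$ and $(Y,Y_X)\in C^{1/2,1/4}$.

The difference quotients in $X$ solve a linear system whose coefficients are uniformly bounded in $C^{1/2,1/4}$. On a time interval of length $\tau$, let $N_U$ and $N_Y$ be their norms in the two spaces above, and let $N_0$ be the corresponding spatial norms at the initial time. Lemma \ref{schauder} and integration in time give
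\[
N_U\le C(N_0+N_Y),\qquad N_Y\le CN_0+C\tau^{3/4}(N_U+N_Y),
\]
where $C$ may now depend on the solution and on $t_1$. Taking $\tau$ small and covering $[-1,t_1]$ by finitely many intervals, we see that $(U_X,Y_X)$ has the same regularity as $(U,Y)$. The argument applies again to the differentiated equations. By induction, the solution is smooth.

At $t=-1$ we have $c=\varphi_R(c^*+Z_1^0)+\ve\bar c$. On the support of $\varphi_R$, $c^*\ge C^{-1}R^{-2/3}$, whereas $|Z^0|\le CR^{-2}$. Hence $c(\cdot,-1)\ge\ve\bar c$ for large $R$. On $[-1,t_1]$, the function $c$ solves a linear homogeneous scalar parabolic equation with bounded coefficients, so it stays positive.

\subsection{Return to the physical variables}
Put $x_1=\ell\int_0^XJ\,\md X'$. Since $u$ is odd, \eqref{Y} shows that this is the particle trajectory. Since $\int\psi=0$, \eqref{Y} also gives $\int_{-L}^LJ\,\md X=2L$ for all $t$. We thus obtain a smooth solution of \eqref{sys}, or of the incompressible system, that is $2$-periodic in $x_1$ and is defined up to the time $T=\ell^2=\ve^3$.

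By periodicity, the parities about $x_1=0$ also hold about $x_1=\pm1$. Hence $u$, $\del_1Q$, and $\del_1c$ vanish there, and the boundary conditions in the channel are satisfied.

We have $|\rho-\bar\rho|+|Q-\bar Q|\le C\ve^{1/2}$. Initially, $c-\bar c$, $u$, and $\na Q$ are supported in $|x_1|\le3R\ell$. Thus, for fixed $R$,
\[
\|c_0-\bar c\|_{L^p}=O\big(\ve^{\frac3{2p}-1}\big),\qquad\|u_0\|_{L^2}+\|\na Q_0\|_{L^2}=O(\ve^{1/4}).
\]
This proves (i) for small $\ve$.

For $|z|\le1$ we have $|U_i-U_i^*|\le C|z|^{-a_i+\delta}$ and $|x_1/\ell-X|\le\ve^{1/2}|z|^{5/3}$. By \eqref{decay}, replacing $X$ by $x_1/\ell$ in $U_i^*$ causes an error $O(|z|^{-a_i+2/3})$. The passage to physical variables is the scaling \eqref{scaling}, which leaves $U^*$ invariant. For $|z|\ge1$ and $|X|\le L$, all quantities are bounded. Since $\delta>\frac14$, this proves (ii), with constants depending on the solution.

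Finally, (iii) follows from (ii) and Proposition \ref{selfsim}, because $\int_{-1}^1r^{-4/3}\md x_1\asymp(T-t)^{-1/6}$. Theorems \ref{main} and \ref{incomp} are proved. \qed

\section{Weak-Strong Uniqueness and Nonexistence}

\begin{Proposition}\label{ws}
In the setting of Definition {\rm\ref{weak}}, let $\gamma>\frac32$. Let $(\tilde c,\tilde\rho,\tilde u,\tilde Q)$ be a smooth solution on $\overline\cO\times[0,T_1]$ with $\tilde\rho>0$. Then every finite-energy weak solution with bounded concentration on $[0,T_1]$ that has the same initial data coincides with it.
\end{Proposition}

\begin{proof}
Write $v=u-\tilde u$, and use a dot for the other differences: $\dot c=c-\tilde c$, $\dot Q=Q-\tilde Q$, and so on. Constants may depend on the smooth solution and on the norms in Definition \ref{weak}(i). Put
\begin{gather*}
\varpi=\frac{\rho^\gamma-\tilde\rho^\gamma-\gamma\tilde\rho^{\gamma-1}(\rho-\tilde\rho)}{\gamma-1},\\
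\mathcal E=\int_\cO\Big(\frac12\rho|v|^2+\varpi+\mathrm F(Q)-\mathrm F(\tilde Q)+\tilde G:\dot Q\Big)\md x .
\end{gather*}
By convexity, the last three terms integrate to at least $\frac12\|\dot Q\|_{H^1}^2$.

Let $\cT_Qw=-w\cdot\na Q+\Omega(w)Q-Q\Omega(w)$, where $\Omega(w)$ is the antisymmetric part of $\na w$. We have
\[
\dv(\mathrm F(Q)\mathrm I-\na Q\odot\na Q)=-(\del_iQ:G)_i,\qquad QH-HQ=QG-GQ .
\]
Hence the elastic force, tested with a smooth field $w$ vanishing on the walls, equals $\int G:\cT_Qw$. The equation for $Q$ is $\del_tQ=\cT_Qu+\Gamma H$.

Let $\mathfrak n(Q)=c_*|Q|^2Q$ and $\mathfrak r=\mathfrak n(Q)-\mathfrak n(\tilde Q)-\mathfrak n'(\tilde Q)\dot Q$. Integration by parts gives
\[
\frac{\md}{\md t}\int_\cO\big(\tilde G:\dot Q-\mathrm F(\tilde Q)\big)=\int_\cO\big(\tilde G:\del_tQ+(\dot G+\mathfrak r):\del_t\tilde Q\big).
\]
We add this identity, integrated in time, to \eqref{energy}. As in \cite{FJN}, we then test the weak momentum equation with $\tilde u$, the weak continuity equation with $\frac12|\tilde u|^2-\frac\gamma{\gamma-1}\tilde\rho^{\gamma-1}$, and the smooth momentum equation with $v$. The coupling terms combine as
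\[
-G:\cT_Q\tilde u-\tilde G:\cT_{\tilde Q}v+\tilde G:\cT_Qu+\dot G:\cT_{\tilde Q}\tilde u=\tilde G:\cT_{\dot Q}v-\dot G:\cT_{\dot Q}\tilde u .
\]
We obtain, for almost every $t$,
\begin{equation}\label{rel}
\mathcal E(t)+\int_0^t\big(\mu\|\na v\|_{L^2}^2+\Gamma\|\dot G\|_{L^2}^2\big)\le\int_0^t\!\!\int_\cO(\mathcal I_1+\mathcal I_2),
\end{equation}
where
\begin{align*}
\mathcal I_1&=-\rho(v\cdot\na\tilde u)\cdot v-(\rho-\tilde\rho)(\del_t\tilde u+\tilde u\cdot\na\tilde u)\cdot v-(\gamma-1)\varpi\dv\tilde u,\\
\mathcal I_2&=\tilde G:\cT_{\dot Q}v-\dot G:\cT_{\dot Q}\tilde u-\Gamma\dot G:(\dot H-\dot G)+\mathfrak r:\del_t\tilde Q-\sigma(c^2Q-\tilde c^2\tilde Q):\na v .
\end{align*}

Where $\rho\le2\max\tilde\rho$, we have $|\rho-\tilde\rho|^2\le C\varpi$. Elsewhere, $|\rho-\tilde\rho||v|\le C\varpi+\rho|v|^2$. Hence
\[
\int_\cO\mathcal I_1\le C\mathcal E+C\mathcal E^{1/2}\|v\|_{L^2}.
\]
Put $\mathcal E_1=\mathcal E+\frac12\|\dot c\|_{L^2}^2$. Since $c\in L^\infty_{t,x}$ and $Q\in L_t^\infty H_x^1$,
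\[
\|\dot H-\dot G\|_{L^2}^2+\|\mathfrak r\|_{L^1}+\|c^2Q-\tilde c^2\tilde Q\|_{L^2}^2+\|c^2\dv Q-\tilde c^2\dv\tilde Q\|_{L^2}^2\le C\mathcal E_1 .
\]
Therefore
\[
\int_\cO\mathcal I_2\le C\mathcal E_1+C\mathcal E_1^{1/2}\big(\|v\|_{H^1}+\|\dot G\|_{L^2}\big).
\]

Since $u\cdot\na c=\dv(cu)-c\dv u$, we have $\del_tc\in L^2_t(H^1_x)^*$. We may thus test the difference of the concentration equations with $\dot c$:
\begin{align*}
\frac12\frac{\md}{\md t}\|\dot c\|_{L^2}^2+D_0\|\na\dot c\|_{L^2}^2
&=\int_\cO\Big(\frac12\dot c^2\dv(v+\tilde u)-\dot c\,v\cdot\na\tilde c\Big)\\
&\quad-\alpha\int_\cO(c^2\dv Q-\tilde c^2\dv\tilde Q)\cdot\na\dot c\\
&\le C\mathcal E_1+C\mathcal E_1^{1/2}\big(\|v\|_{H^1}+\|\na\dot c\|_{L^2}\big).
\end{align*}
The density has constant positive mass and is bounded in $L^{3/2}$. The Poincar\'e-Sobolev inequality then gives
\[
\|v\|_{H^1}^2\le C\Big(\|\na v\|_{L^2}^2+\int_\cO\rho|v|^2\Big).
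\]
Adding the estimate for $\dot c$ to \eqref{rel} and using Young's inequality, we arrive at $\mathcal E_1(t)\le C\int_0^t\mathcal E_1$. By Gronwall's inequality, $\mathcal E_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonexist}]
Take the initial data of a solution given by Theorem \ref{main} in regime (I), with $T<T'$. By Proposition \ref{ws}, a finite-energy weak solution with bounded concentration on $[0,T']$ would coincide with this solution on $[0,T)$. This contradicts $\|c(t)\|_{L^\infty}\to\infty$ as $t\to T$.
\end{proof}

\appendix

\section{Preliminaries}\label{app}

Let $A$ be a constant matrix whose eigenvalues have positive real parts. The kernel $\mathbb G$ of $e^{tA\del^2}$ satisfies
\begin{equation}\label{gauss}
|\del_X^j\mathbb G(X,t)|\le C_jt^{-(1+j)/2}e^{-X^2/(C_jt)}\qquad(t>0,\ j\ge0);
\end{equation}
see \cite[Chapter 9]{F}.

\begin{Lemma}
If $p,q<3<p+q$, then
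\begin{equation}\label{conv}
\int_{\R^2}|z-z'|^{-p}|z'|^{-q}\,\md z'\le C|z|^{3-p-q}.
\end{equation}
If $0<m<1$ and $\omega$ is the weight of {\rm\S\ref{linear}}, then, uniformly in $L$,
\begin{equation}\label{duhamel}
\int_{-1}^t\!\int_\R\Big(\frac{|\mathbb G(z-z')|}{\omega(z')^{2+m}}+\frac{|\del_X\mathbb G(z-z')|}{(t-t')^{1/3}\,\omega(z')^{1/3+m}}\Big)\md X'\md t'\le C\omega(z)^{-m}.
\end{equation}
\end{Lemma}

\begin{proof}
A ball of radius $r$ for $|\cdot|$ has measure $Cr^3$. Hence the integral in \eqref{conv} converges, uniformly for $|z|=1$, and the estimate follows by scaling.

For \eqref{duhamel} we may assume $|X|\le L$. By \eqref{gauss},
\[
|\mathbb G(z)|\le C|z|^{-1},\qquad t^{-1/3}|\del_X\mathbb G(z)|\le C|z|^{-8/3}.
\]
So \eqref{conv} bounds the contribution of $\{|z'|<1\}$ by $C|z|^{-m}$. The periodic translates of this set contribute a bounded sum, by the Gaussian decay. On the remaining set $\omega=1$, and both kernels are integrable over $\R\times(0,1)$.
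\end{proof}

We also use the Schauder estimates for parabolic systems; see \cite[Chapter 9]{F} and \cite[Chapter VII]{LSU}.

\begin{Lemma}\label{schauder}
Let $W$ be a bounded solution of
\[
W_t=A_2W_{XX}+A_1W_X+A_0W+F\qquad\text{on }[-1,1]\times[-\tau,0],\quad0<\tau\le1 .
\]
Assume that the coefficients are bounded in $C^{1/2,1/4}$ and that the eigenvalues of $A_2$ have real parts bounded below by a positive constant. Then the $C^{5/2,5/4}$ norm of $W$ on $[-\frac12,\frac12]\times[-\min\{\tau,\frac14\},0]$ is at most
\[
C\big(\sup|W|+\|F\|_{C^{1/2,1/4}}+\|W(\cdot,-\tau)\|_{C^{5/2}}\big),
\]
with $C$ independent of $\tau$. The last term can be omitted if $\tau=1$. For the Cauchy problem on $\R\times[-\tau,0]$, the estimate holds on the whole strip without the first term.
\end{Lemma}

\end{document}
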